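\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\er}{{\rm e}}
\newcommand{\lam}{\lambda}

\begin{document}

\title[Two divisors in a short interval]{A short proof of the
Ford--Tenenbaum bound for integers with two divisors in a short interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ford and Tenenbaum found a sharp upper bound for the proportion, among the
integers with a divisor in a short interval $(y,z]$, of those with a second
such divisor. We give a short proof of their theorem in its full range. One
application of the Cauchy--Schwarz inequality replaces their division of the
integers into six classes. It also leads to the required lower bound for
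the number of integers with a divisor in $(y,z]$.
\end{abstract}

\maketitle

\section{Introduction}

The sets of multiples of the integers in an interval overlap little when the
interval is very short, and considerably when it is long. This note concerns
the passage from the first situation to the second.

Let $\tau(n;y,z)$ be the number of divisors of $n$ in $(y,z]$, and put
\begin{align*}
H(x,y,z)&:=|\{n\le x:\tau(n;y,z)\ge1\}|,\\
H_r(x,y,z)&:=|\{n\le x:\tau(n;y,z)=r\}|,\\
H_2^*(x,y,z)&:=|\{n\le x:\tau(n;y,z)\ge2\}|.
\end{align*}
Tenenbaum \cite{Te84} discovered that $H(x,y,z)$ changes its behavior near
$$
z=z_0(y):=y\exp\{(\log y)^{1-\log4}\}.
$$
This threshold was examined more closely by Hall and Tenenbaum \cite{HT91},
and Ford \cite{F} later found the order of $H(x,y,z)$ for all $x,y,z$. Writing
$\log_2$ for $\log\log$, we define $\eta$, $\beta$ and $\Xi$ by
\begin{equation}\label{defs}
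z=\er^\eta y,\qquad \eta=(\log y)^{-\beta},\qquad
\beta=\log4-1-\frac{\Xi}{\sqrt{\log_2y}}.
\end{equation}
Thus $z\ge z_0(y)$ means that $\Xi\ge0$. We shall prove the following result,
which is Theorem~1 of Ford and Tenenbaum \cite{FT}.

\begin{thm}\label{main}
If $10\le y\le\sqrt x$ and $z_0(y)\le z\le\er y$, then
$$
\frac{H_2^*(x,y,z)}{H(x,y,z)}\ll\frac{\Xi+1}{\sqrt{\log_2y}},
$$
with an absolute implied constant.
\end{thm}

The bound is sharp: by \cite{F}, for fixed $r\ge2$ and $c>0$, the ratio
$H_r/H$ is at least of this order when $y$ is large and $y\le x^{1/2-c}$.
The next statement also appears in \cite{FT}, where the range $z<z_0(y)$ is
left to an adaptation of \cite{HT91}. Our argument covers that range as well.

\begin{cor}\label{cor}
Let $y\to\infty$, with $x\ge y^2$ and
$\lfloor y\rfloor+1\le z\le y+y(\log y)^{1-\log4+o(1)}$. Then
$H_1(x,y,z)\sim H(x,y,z)$.
\end{cor}

The proof in \cite{FT} sorts the integers into six classes, two of which are
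split again. It rests on a short interval estimate for integers with
prescribed numbers of prime factors in two ranges, and it takes the order of
$H(x,y,z)$ from \cite{F}. Here we attach a scale to each pair of divisors, and
bound the contribution of each scale by the geometric mean of a count of
divisors and a count of pairs. The two counts carry different multiplicative
weights, whose product depends only on the number of prime factors. No
condition on the location of the prime factors is then needed, and no
integers have to be set aside for being small or having a large square
factor. Moreover, the argument bounds the number of surplus divisors, and not
just the number of integers having one, so the lower bound for $H(x,y,z)$
reduces to a first moment. Apart from Shiu's theorem, we quote only classical
estimates for primes and for integers without small prime factors.

Several ingredients are borrowed. The cut-off $K$ for the number of prime
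factors, the omission of the prime $2$, the factorization attached to a pair
of divisors and the scales $y^{\er^{-j}}$ all come from \cite{FT}.
Multiplicative weights are a standard tool in this subject; see
\cite{Divisors}. Bounding $H(x,y,z)$ below by a truncated first moment, less
a correction for pairs, is the method of \cite{HT91}, and the integers used
in Section~\ref{secS} are built much as in \cite{F}. For the related problem
of integers with many divisors in $(y,2y]$, see the recent work of Ford,
Gabdullin and Pratt \cite{FGP}.

\section{Auxiliary estimates}

All implied constants are absolute, $y$ is large, and $p$ always denotes a
prime. We write $P^+(n)$ and $P^-(n)$ for the largest and smallest prime
factors of $n$, with $P^+(1)=1$ and $P^-(1)=\infty$, and $\Omega(n)$ for the
number of prime factors counted with multiplicity. Set
$$
L:=\log y,\qquad \ell:=\log_2y,\qquad Y:=y^{1/3},
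$$
and let $\nu(n)$ be the number of prime factors of $n$ in $(2,Y]$, again
counted with multiplicity.

By a \emph{weight} we mean a completely multiplicative function $f$ such that
$\frac13\le f(p)\le2$ for $2<p\le Y$, and $f(p)=1$ for all other primes. For
$N\ge1$, put
$$
M_f(N):=\exp\Big\{\sum_{p\le N}\frac{f(p)-1}{p}\Big\},\qquad M_f:=M_f(Y).
$$
Then $M_f(N)=M_f$ for $N\ge Y$, and $M_f(N)$ is non-increasing if $f\le1$.
By Mertens' estimate,
\begin{equation}\label{mertens}
\sum_{n\le N}\frac{f(n)}n\ll\exp\Big\{\sum_{p\le N}\frac{f(p)}p\Big\}
\asymp M_f(N)\log 3N.
\end{equation}

Shiu's theorem \cite[Theorem 1]{Shiu} states, as a special case, that
$$
\sum_{X-h<n\le X}f(n)\ll\frac h{\log X}\exp\Big\{\sum_{p\le X}\frac{f(p)}p\Big\}
\qquad(X\ge2,\ X^{1/3}<h\le X)
$$
for every multiplicative $f$ with values in $[0,1]$. In our notation this
gives the following.

\begin{lem}\label{short}
If $f\le1$ is a weight, $0<\eta\le\frac12$ and $N\ge\eta^{-2}$, then
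$$
\sum_{N<n\le\er^\eta N}f(n)\ll\eta NM_f(N).
$$
\end{lem}

The second lemma says that fixing $\nu(n)$ in a long sum saves the expected
square root. Bounds of this type go back to Hal\'asz \cite{Hal}; the proof
below uses the familiar device of inserting $\log n$, as in \cite{HR}.

\begin{lem}\label{local}
For every weight $f$, every $N\ge1$ and every integer $k$,
$$
\sum_{\substack{n\le N\\ \nu(n)=k}}f(n)\ll
\frac{NM_f(N)}{\sqrt{\log_2(3\min(N,Y))}}.
$$
\end{lem}

\begin{proof}
Let $R$ be the maximum over $h$ of the sum of $f(m)/m$ over those $m$ with
$P^+(m)\le N$ and $\nu(m)=h$. Since $\log3N\le3N/n+\sum_{p^r\mid n}\log p$,
$$
(\log 3N)\sum_{\substack{n\le N\\ \nu(n)=k}}f(n)\le3NR+
\sum_{\substack{mp^r\le N\\ \nu(mp^r)=k}}f(m)f(p)^r\log p.
$$
When $r=1$ we have $\nu(m)\in\{k-1,k\}$, and Chebyshev's bound for the sum
over $p$ shows that these terms contribute $\ll NR$. When $r\ge2$ we sum over
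$m$ first, and obtain at most $NR\sum_{p}\sum_{r\ge2}(f(p)/p)^r\log p\ll NR$.

Now put $\sigma:=\sum_{2<p\le\min(N,Y)}f(p)/p$. By orthogonality and
\eqref{mertens},
\begin{align*}
R&\le\int_{-\pi}^{\pi}\prod_{p\le N}
\Big|1-\frac{f(p)\er^{i\theta\nu(p)}}p\Big|^{-1}d\theta\\
&\ll M_f(N)(\log3N)\int_{-\pi}^\pi\er^{-\sigma(1-\cos\theta)}\,d\theta
\ll\frac{M_f(N)\log3N}{\sqrt{1+\sigma}}.
\end{align*}
As $f(p)\ge\frac13$, we have $1+\sigma\gg\log_2(3\min(N,Y))$.
\end{proof}

\section{Decomposition and outline of the proof}\label{secO}

We abbreviate $\tau(n;y,z)$ to $\tau_n$, drop the arguments of $H$ and $H_2^*$,
and define $K$, $\lam$ and $E$ by
\begin{equation}\label{KE}
2^K=\frac L\eta,\qquad \lam:=\min\Big(2,\frac K\ell\Big),\qquad
E:=\frac{x\lam^{-K}L^{\lam-1}}{\sqrt\ell}.
\end{equation}
Consider the three quantities
$$
T:=\sum_{\substack{n\le x\\ \nu(n)>K}}1,\qquad
D:=\sum_{\substack{n\le x\\ \nu(n)\le K}}\max(\tau_n-1,0),\qquad
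S:=\sum_{\substack{n\le x\\ \nu(n)\le K}}\tau_n.
$$
They control both terms of our ratio, because
\begin{equation}\label{basic}
H_2^*\le T+D,\qquad H\ge S-D.
\end{equation}
We shall estimate them under the hypotheses
\begin{equation}\label{hyp}
y\text{ large},\qquad x\ge y^2,\qquad \eta\ge L^{-2},\qquad\lam\ge1.9,
\end{equation}
which imply that $\eta\le L^{-3/10}\le\frac12$ and $z\le2y$.

For $T$, Lemma~\ref{local} with $f(n)=\lam^{\nu(n)}$ gives at once
\begin{equation}\label{T}
T\ll\sum_{k>K}\frac{x\lam^{-k}L^{\lam-1}}{\sqrt\ell}\ll E.
\end{equation}
In Sections~\ref{secD} and~\ref{secS} we prove, respectively, that
\begin{equation}\label{D}
D\ll E
\end{equation}
and
\begin{equation}\label{S}
S\gg\frac{\eta x}{L^2}\sum_{0\le k\le\lam\ell}\frac{(2\ell)^k}{k!}.
\end{equation}

\begin{proof}[Deduction of Theorem \ref{main}]
Put $\delta:=(\Xi+1)/\sqrt\ell$. Since $H_2^*\le H$, we may assume that $\delta$
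is less than a small absolute constant. Then $\ell\ge\delta^{-2}$ is large, and
$$
2\ge\frac K\ell=2-\frac{\Xi}{\sqrt\ell\,\log2}\ge2-2\delta.
$$
Hence $K=\lam\ell$ and \eqref{hyp} holds. By Stirling's formula and \eqref{KE},
the term $k=\lfloor K\rfloor$ contributes to the right side of \eqref{S} an
amount
$$
\asymp\frac{\eta x}{L^2}\,\frac{(2\er/\lam)^K}{\sqrt\ell}=E.
$$
For $K-1/\delta<k\le K$, the ratio of term $k-1$ to term $k$ is
$k/(2\ell)\ge1-2\delta$. So each of the last $\lfloor1/\delta\rfloor$ terms
contributes $\gg E$, and $S\gg E/\delta$. As $\delta$ is small, \eqref{basic},
\eqref{T} and \eqref{D} now give $H_2^*\ll E$ and $H\gg E/\delta$.
\end{proof}

\section{Estimation of $D$}\label{secD}

Given integers $y<d<d'\le z$, write $v:=\gcd(d,d')$, $d=va$ and $d'=vb$. Then
$3\le3\min(a,v)\le3\sqrt z\le y$. Put $w_j:=y^{\er^{-j}}$, and define the
\emph{scale} of the pair $(d,d')$ to be the integer $j\ge0$ for which
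\begin{equation}\label{scale}
w_{j+1}<3\min(a,v)\le w_j.
\end{equation}
Only those $j$ with $w_j\ge3$ occur, and we consider no others; in particular
$j<\ell$. Let $r_j(n)$ be the number of pairs of scale $j$ with $d\mid n$ and
$d'\mid n$.

If $\tau_n\ge1$, there are $\tau_n-1$ pairs of consecutive divisors of $n$ in
$(y,z]$, and at most $\min(\tau_n,r_j(n))$ of them have scale $j$. Therefore
\begin{equation}\label{geom}
\max(\tau_n-1,0)\le\sum_j\sqrt{\tau_nr_j(n)}.
\end{equation}

Fix $j$, and put $w:=w_j$ and $\mu:=\lam/\sqrt8$. We define two weights
$f,g\le1$ by prescribing, for $2<p\le Y$,
$$
\big(f(p),g(p)\big):=
\begin{cases}(\lam/2,\ \lam/4)&\text{if }p\le w,\\
(\mu,\ \mu)&\text{if }p>w.\end{cases}
$$
In both cases the product is $\mu^2$, so that $f(n)g(n)=\mu^{2\nu(n)}$ for all
$n$. The Cauchy--Schwarz inequality now yields
\begin{equation}\label{CS}
\sum_{\substack{n\le x\\ \nu(n)=k}}\sqrt{\tau_nr_j(n)}\le\mu^{-k}\sqrt{AB},
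\end{equation}
where
$$
A:=\sum_{\substack{n\le x\\ \nu(n)=k}}f(n)\tau_n,\qquad
B:=\sum_{\substack{n\le x\\ \nu(n)=k}}g(n)r_j(n).
$$
(To motivate the weights, note that a divisor splits $n$ into two factors and
a pair splits it into four, whence $\lam/2$ and $\lam/4$. In the critical
situation only two of the four factors have room for primes exceeding $w$,
so for these primes it is best to take $f(p)=g(p)$.)

We claim that, uniformly in $j$ and $k$,
\begin{align}
A&\ll\frac{\eta x}{\sqrt\ell}\,M_f^2,\label{A}\\
B&\ll(j+1)^2\,\frac{\eta^2x}{\sqrt\ell}\,M_g^2\,M_g(w)^2\log w.\label{B}
\end{align}

For \eqref{A}, write $n=dm$ with $y<d\le z$ and $m\le x/y$. Given $d$, the value
of $\nu(m)$ is determined, and $x/y\ge Y$. So the sum of $f(m)$ is
$\ll xM_f/(y\sqrt\ell)$ by Lemma~\ref{local}. The sum of $f(d)$ is
$\ll\eta yM_f$ by Lemma~\ref{short}.

For \eqref{B}, write $n=uvab$. As $vab=dd'/v>y^2/v$, we have
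$u\le U:=xv/y^2$. Since $U\ge v$, we have $M_g(U)\le M_g(v)$. Also
$3\min(U,Y)\ge\max(3,w^{1/3})$ by \eqref{scale}, whence
$$
\log_2(3\min(U,Y))\gg1+\ell-j\ge\ell/(j+1).
$$
Summing over $u$ by Lemma~\ref{local}, we get
$$
B\ll\frac{(j+1)x}{y^2\sqrt\ell}\,\Sigma,\qquad
\Sigma:=\sum vM_g(v)\,g(v)g(a)g(b),
$$
where $v,a,b$ satisfy $y<va<vb\le z$ and \eqref{scale}. If $m=\min(a,v)$, then
$m\le w$, $y/m\ge y/\sqrt z\ge Y\ge\eta^{-2}$, and $M_g(m)\asymp M_g(w)$ by
\eqref{scale}.

When $v\le a$, we apply Lemma~\ref{short} to $a$ and to $b$, both of which lie
in $(y/v,\er^\eta y/v]$. These terms contribute to $\Sigma$
$$
\ll\sum_{v\le w}vM_g(w)g(v)\Big(\frac{\eta yM_g}v\Big)^2
=\eta^2y^2M_g^2M_g(w)\sum_{v\le w}\frac{g(v)}v.
$$

When $a<v$, we fix $a$ and use the conditions $y/a<v\le\er^\eta y/a$ and
$a<b\le\er^\eta a$. By Lemma~\ref{short}, the sum of $vM_g(v)g(v)$ is
$\ll\eta(y/a)^2M_g^2$. Furthermore,
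\begin{equation}\label{bsum}
\sum_{a<b\le\er^\eta a}g(b)\ll(j+1)\,\eta aM_g(w).
\end{equation}
Indeed, for $a\ge\eta^{-2}$ this follows from Lemma~\ref{short}. For
$a<\eta^{-2}\le L^4$, the sum is at most $(\er^\eta-1)a$ because $a$ is an
integer, while $1/M_g(w)\ll\log w\ll\ell$ by \eqref{scale}. In this case
$j=\ell-\log_2w\gg\ell$, and \eqref{bsum} holds again. Thus the terms with
$a<v$ contribute to $\Sigma$
$$
\ll(j+1)\,\eta^2y^2M_g^2M_g(w)\sum_{a\le w}\frac{g(a)}a.
$$
Adding the two contributions and using \eqref{mertens}, we obtain \eqref{B}.

It remains to multiply. We have $\log w=L\er^{-j}$ and
$\sum_{Y<p\le y}1/p\ll1$, so Mertens' estimate gives
\begin{gather*}
M_f\asymp(\log w)^{\lam/2-1}\er^{(\mu-1)j},\qquad
M_g\asymp(\log w)^{\lam/4-1}\er^{(\mu-1)j},\\
M_g(w)\asymp(\log w)^{\lam/4-1}.
\end{gather*}
Hence, by \eqref{A} and \eqref{B},
\begin{align*}
AB&\ll(j+1)^2\,\frac{\eta^3x^2}{\ell}\,(\log w)^{2\lam-5}\er^{4(\mu-1)j}\\
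&=(j+1)^2\,\frac{\eta^3x^2L^{2\lam-5}}{\ell}\,\er^{\{1-(2-\sqrt2)\lam\}j}.
\end{align*}
Here $(2-\sqrt2)\lam>1.1$, because $\lam\ge1.9$. Since
$\mu^{-K}=\lam^{-K}(L/\eta)^{3/2}$ by \eqref{KE}, it follows that
$$
\mu^{-k}\sqrt{AB}\ll E\,\mu^{K-k}\,(j+1)\er^{-j/20}.
$$
As $\mu\le1/\sqrt2$, the sum of the right side over $k\le K$ and $j\ge0$ is
$\ll E$. In view of \eqref{geom} and \eqref{CS}, this proves \eqref{D}.

\section{Estimation of $S$}\label{secS}

We use the prime number theorem with error term $O(X/(\log X)^4)$, and the
classical fact that, for large $Y$ and $X\ge2Y$, there are $\gg X/\log Y$
integers $m\le X$ with $P^-(m)>Y$; see \cite[Ch.~III.6]{Tbook}.

The sum $S$ counts the pairs $(d,n)$ with $y<d\le z$, $d\mid n$, $n\le x$ and
$\nu(n)\le K$. Among them are those with $d=sp$ and $n=dtm$, where
$$
st\le Y,\quad\Omega(st)\le\lam\ell,\quad\frac ys<p\le\frac zs,\quad
m\le\frac x{zt},\quad P^-(m)>Y.
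$$
Since $p>Y$, the pair $(d,n)$ determines $s,p,t,m$. Given $s$ and $t$, there
are $\gg\eta y/(sL)$ choices for $p$, because $\eta\ge L^{-2}$, and
$\gg x/(ytL)$ choices for $m$, because $x/(zt)\ge2Y$. Thus
$$
S\gg\frac{\eta x}{L^2}\sum_{0\le k\le\lam\ell}\;
\sum_{\substack{st\le Y\\ \Omega(st)=k}}\frac1{st}.
$$
For $0\le i\le k$, a pair $(s,t)$ has at most $i!\,(k-i)!$ representations as
$(p_1\cdots p_i,\ p_{i+1}\cdots p_k)$. Summing over $i$, we find that the inner
sum is at least
$$
\frac{2^k}{k!}\sum_{p_1\cdots p_k\le Y}\frac1{p_1\cdots p_k}
\ge\frac{2^k}{k!}\sum_{p_1,\dots,p_k\le Y^{1/5}}\frac1{p_1\cdots p_k}
\Big(1-\frac{\log(p_1\cdots p_k)}{\log Y}\Big).
$$
With $\rho:=\sum_{p\le Y^{1/5}}1/p=\ell+O(1)$, the right side equals
$$
\frac{(2\rho)^k}{k!}\Big(1-\frac{k}{\rho\log Y}\sum_{p\le Y^{1/5}}
\frac{\log p}p\Big)\gg\frac{(2\ell)^k}{k!},
$$
since $k\le2\ell$ and the subtracted term is therefore at most $\frac25+o(1)$.
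This proves \eqref{S}, and completes the proof of Theorem~\ref{main}.

\section{Proof of Corollary \ref{cor}}

If $z\ge z_0(y)$, then $\Xi=o(\sqrt\ell)$ and Theorem~\ref{main} applies.

If $z<z_0(y)$ and $\eta\ge L^{-2}$, then \eqref{hyp} holds with $\lam=2$. Here
$E=\eta x/\sqrt\ell$, while \eqref{S} gives $S\gg\eta x$. So
$H_2^*/H\ll1/\sqrt\ell$ by \eqref{basic}, \eqref{T} and \eqref{D}.

Finally, let $\eta<L^{-2}$. Since $(y,z]$ contains an integer, it contains at
least $\frac12(z-y)$ of them, and $\sum_{n\le x}\tau_n\gg\eta x$. The greatest
common divisor $v$ of two distinct integers in $(y,z]$ is at most $z-y$, and
it has at most $2(z-y)/v$ multiples in the interval. Therefore
$$
P:=\sum_{n\le x}\binom{\tau_n}2\le\sum_{v\le z-y}\frac{xv}{y^2}
\Big(\frac{2(z-y)}v\Big)^2\ll\eta^2xL\le\frac{\eta x}L.
$$
As $H_2^*\le P$ and $H\ge\sum_{n\le x}\tau_n-P$, we get $H_2^*/H\ll1/L$.

In each case $H_1=H-H_2^*\sim H$. \qed

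\end{document}
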